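\documentclass[10pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,esint}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\RNn}{\mathbb{R}^{N\times n}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\eps}{\varepsilon}
\newcommand{\rr}{\varrho}
\newcommand{\Pot}{\mathbf{I}^{f}_{1,m}}
\newcommand{\data}{\textnormal{\texttt{data}}}
\newcommand{\datac}{\textnormal{\texttt{data}}_{\mathrm{c}}}

\title[Quasiconvexity and potentials: a short proof]{Partial regularity via nonlinear potentials\\ for quasiconvex integrals: a short proof}
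\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35B65, 31C45, 49N60}
\keywords{Quasiconvexity, $(p,q)$-growth, relaxed minimizers, nonlinear potentials, blow-up}

\begin{document}

\begin{abstract}
We give a short proof of De Filippis's theorem on the partial gradient continuity of relaxed minimizers of degenerate quasiconvex integrals with $(p,q)$-growth, under a potential condition on the forcing term. It consists of one Caccioppoli inequality, one blow-up and the summation of a linear recursion. It needs no exit times, no harmonic approximation lemmas and no measure representation of the relaxed functional, and it covers the larger range $2\le p\le q<\min\{np/(n-1),p+1\}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s.intro}

This paper concerns $\eps$-regularity for degenerate quasiconvex integrals with $(p,q)$-growth and a forcing term,
\[
\mathcal{F}(w;\Omega):=\int_{\Omega}[F(Dw)-f\cdot w]\dx,\qquad |z|^{p}\lesssim F(z)\lesssim |z|^{p}+|z|^{q},
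\]
where $\Omega\subset\R^{n}$, $n\ge2$, is a bounded Lipschitz domain and $w\colon\Omega\to\R^{N}$. Following Marcellini \cite{ma}, one minimizes the Lebesgue--Serrin--Marcellini extension of $\mathcal{F}$. The linear term is weakly continuous and is not affected by relaxation, so on an open set $U\subset\Omega$ the extension is
\begin{equation}\label{relax}
\begin{gathered}
\bar{\mathcal{F}}(w;U):=\bar{\mathcal{F}}_{0}(w;U)-\int_{U}f\cdot w\dx,\\
\bar{\mathcal{F}}_{0}(w;U):=\inf\Big\{\liminf_{i\to\infty}\int_{U}F(Dw_{i})\dx\colon\ w_{i}\in W^{1,q}_{\rm loc}(U),\ w_{i}\rightharpoonup w\text{ in }W^{1,p}(U)\Big\}.
\end{gathered}
\end{equation}

For the Poisson equation, $f\in L(n,1)$ implies that the gradient is continuous, by a theorem of Stein \cite{st}. Kuusi \& Mingione extended this fact to the $p$-Laplace system \cite{km1} and, outside a singular set, to general elliptic systems \cite{km2}. Critical points of quasiconvex integrals can be nowhere $C^{1}$ \cite{ms}, so here minimality has to be used. The corresponding theorem is due to De Filippis \cite{df}. It is expressed through the potential
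\[
\Pot(x,\rr):=\int_{0}^{\rr}S(B_{s}(x))\,\frac{\mathrm{d}s}{s},\qquad S(B_{s}(x)):=s\Big(\fint_{B_{s}(x)}|f|^{m}\dd y\Big)^{1/m},
\]
and the excess
\[
\mathfrak{F}(u;B):=\Big(\fint_{B}|(Du)_{B}|^{p-2}|Du-(Du)_{B}|^{2}+|Du-(Du)_{B}|^{p}\dx\Big)^{1/p}.
\]
We use the notion of local minimizer of \cite{sch,df}.

\begin{definition}\label{d.min}
A map $u\in W^{1,p}(\Omega,\R^{N})$ is minimal in an open set $U\subset\Omega$ if $\bar{\mathcal{F}}(u;U)<\infty$ and $\bar{\mathcal{F}}(u;U)\le\bar{\mathcal{F}}(u+\psi;U)$ for all $\psi\in W^{1,p}(U,\R^{N})$ with compact support in $U$. It is a local minimizer of \eqref{relax} if such sets $U$ cover $\Omega$.
\end{definition}

We call a ball \emph{admissible} if it is compactly contained in a set where $u$ is minimal, and we let $d_{x_{0}}>0$ be the supremum of the radii $r\le1$ for which $B_{r}(x_{0})$ is admissible. In \cite{df} minimality is used on every ball $B\Subset\Omega$ under consideration (see the proof of Lemma 3.1 there), and our terminology only makes this explicit. If all such balls are admissible, then $d_{x_{0}}=\min\{1,\operatorname{dist}(x_{0},\partial\Omega)\}$, as in \cite{df}.

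Our aim is a short proof of the following result, which is \cite[Theorem 1]{df}. The assumptions, listed in Section \ref{s.ass}, are those of \cite{df} with larger ranges for $q$ and, if $n=2$, for $m$.

\begin{theorem}\label{t.main}
Assume \eqref{assF}--\eqref{assf}, let $u$ be a local minimizer of \eqref{relax}, and suppose that
\begin{equation}\label{pot0}
\Pot(\cdot,\sigma)\to0\quad\text{locally uniformly in $\Omega$ as }\sigma\to0.
\end{equation}
Let $\Omega_{u}$ be the largest open subset of $\Omega$ on which $Du$ is continuous. Then $|\Omega\setminus\Omega_{u}|=0$, and
\begin{equation}\label{regset}
\Omega_{u}=\big\{x_{0}\in\Omega\colon\ |(Du)_{B_{\rr}(x_{0})}|<M\text{ and }\mathfrak{F}(u;B_{\rr}(x_{0}))<\tilde\eps\text{ for some }M>0,\ \rr\in(0,\tilde\rr]\big\}.
\end{equation}
Here $\tilde\eps\equiv\tilde\eps(\datac,M^{q-p})>0$, and $\tilde\rr$ is any radius in $(0,d_{x_{0}})$ such that $\Pot(\cdot,\tilde\rr)\le\tilde\eps$ on $B_{\tilde\rr}(x_{0})$.
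\end{theorem}

In particular the thresholds do not depend on $M$ when $q=p$. The function space criteria of \cite[Theorem 2]{df} follow as well.

\begin{theorem}\label{t.spaces}
Assume \eqref{assF}--\eqref{assf} and let $u$ be a local minimizer of \eqref{relax}. If $f\in L(n,1)$, the conclusions of Theorem \ref{t.main} hold. If $f\in L^{d}$ with $d>n$, then moreover $Du\in C^{0,\tilde\alpha}_{\rm loc}(\Omega_{u})$ for some $\tilde\alpha\equiv\tilde\alpha(n,N,p,d)>0$.
\end{theorem}

Both theorems come from a pointwise estimate that is linear in the potential. For $z\in\RNn$ and $t\ge0$ put
\[
A(z):=|z|^{p-2}z,\qquad g_{z}(t):=|z|^{p-2}t+t^{p-1},\qquad W_{z}(t):=t\,g_{z}(t).
\]
For a ball $B$, define the \emph{gradient excess} $e(z,B)\ge0$ and the \emph{flux excess} $E(z,B)$ by
\begin{equation}\label{excess}
W_{z}\big(e(z,B)\big)=\fint_{B}W_{z}(|Du-z|)\dx,\qquad E(z,B):=g_{z}\big(e(z,B)\big).
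\end{equation}
The first measures the distance of $Du$ from $z$, and the second that of $A(Du)$ from $A(z)$.

\begin{theorem}\label{t.point}
Assume \eqref{assF}--\eqref{assf}, let $u$ be a local minimizer of \eqref{relax} and let $L\ge1$. There are $\gamma\equiv\gamma(n,N,p)\in(0,1)$ and constants $\eps_{*}\in(0,1)$, $c\ge1$, depending on $(\datac,L)$, with the following property. If $B_{\rr}(x)$ is admissible and $z\in\RNn$ satisfies
\begin{equation}\label{small}
(1+|z|)^{q-p}\le L,\qquad \mathfrak{N}:=E(z,B_{\rr}(x))+\Pot(x,\rr)\le\eps_{*}(1+|z|^{p-1}),
\end{equation}
then $x$ is an $L^{p}$-Lebesgue point of $Du$ and, for all $\sigma\in(0,\rr]$,
\begin{gather}
|A(Du(x))-A(z)|\le c\,\mathfrak{N},\label{point1}\\
E(Du(x),B_{\sigma}(x))\le c\Big(\frac{\sigma}{\rr}\Big)^{\gamma}E(z,B_{\rr}(x))+c\int_{0}^{\rr}\min\Big\{1,\frac{\sigma}{s}\Big\}^{\gamma}S(B_{s}(x))\,\frac{\mathrm{d}s}{s}.\label{point2}
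\end{gather}
\end{theorem}

\subsection{Quasiconvexity, relaxation, and potentials}
Partial regularity for quasiconvex integrals starts with Evans \cite{ev}, and degenerate integrands were treated by Duzaar \& Mingione \cite{dm}. Schmidt \cite{sch} dealt with relaxed minimizers when $f=0$, using the measure representation of $\bar{\mathcal{F}}_{0}$ from \cite{fm,bfm}. Gmeineder \& Kristensen \cite{gk} dispensed with that representation and reached $q<\min\{np/(n-1),p+1\}$, for nondegenerate integrands and $f=0$. The proof in \cite{df} joins Schmidt's approach to the potential theoretic method of \cite{km2}. It uses two Caccioppoli inequalities, two harmonic approximation lemmas and three one-step decay estimates. A ``blocks and chains'' iteration combines these into a VMO estimate, and a second exit time argument then gives continuity. This line of work is continued in \cite{ds} for $p<2$ and in \cite{pi} for $f\in L(n,\infty)$. For nondegenerate integrands of quadratic growth the errors caused by $f$ can be summed directly, see Campos Cordero \& Kristensen \cite[Corollary 8.8]{ck}. We show that a direct summation is possible in the degenerate $(p,q)$-setting too.

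\subsection{Technical novelties}
The argument is shortened in three places. We indicate in each case which ingredients are borrowed.
\begin{itemize}
\item \emph{The quantity that is iterated.} The decay estimate for $\mathfrak{F}$ carries the error $S^{1/(p-1)}$, which for $p>2$ need not be summable over dyadic scales. The flux excess obeys $E_{k+1}\le\frac12E_{k}+cS_{k}$ at every scale, degenerate or not, and it controls the increments of $A(z_{k})$. One summation therefore bounds the slopes $z_k$ and shows that they converge. This replaces \cite[Sections 5--6]{df}. That $A(Du)$ satisfies linear decay estimates is known for the $p$-Laplace system \cite{dks,bcdks}, and $W_{z}$ is a shifted power in the sense of \cite{de}.

\item \emph{One blow-up, with a free step.} We prove the recursion by contradiction, in the manner of Evans and Gariepy \cite{ev,eg}, and let the ratio of consecutive radii vary. Then only qualitative regularity of the limit is needed, and degeneracy matters only when the limit system is identified. A variable scale is used for the same purpose by Sobral, Teixeira \& Urbano \cite{stu} for scalar degenerate equations.

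\item \emph{One Caccioppoli inequality, with no hole filling.} As in \cite{gk}, we work with recovery sequences. We extend their traces to both sides of a good sphere by an operator of Fonseca--Mal\'y type \cite{fm}: the inner extension tests minimality and the outer one tests quasiconvexity (outward extension also appears in \cite[Theorem 4.5]{ck}). The resulting inequality gives the Euler--Lagrange system, the compactness of the blow-up and the decay.
\end{itemize}
Beyond textbook facts on Sobolev and Lorentz spaces, we quote only the two classical regularity results stated at the beginning of Section \ref{s.decay}.

\section{Preliminaries and assumptions}

\subsection{Notation}
We write $(h)_{B}=\fint_{B}h\dx$ for averages and $\theta B$ for the ball concentric to $B$ with $\theta$ times its radius. Target spaces are usually omitted, $f$ is extended by zero, and $0^{0}=1$. We set
\[
\data:=(n,N,\lambda,\Lambda,p,q,m),\qquad\datac:=(\data,\mu(\cdot),\omega(\cdot)).
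\]
Constants $c$ depend only on the quantities indicated in the statement being proved. Constants $C$ may also depend on the particular maps at hand, but never on the index of a sequence. The excesses \eqref{excess} of a map $w$ other than $u$ are written $e(w;z,B)$ and $E(w;z,B)$. The rescaling $u\mapsto r^{-1}u(x_{0}+r\,\cdot)$, $f\mapsto rf(x_{0}+r\,\cdot)$ turns $B_{r}(x_{0})$ into $B_{1}=B_1(0)$ and preserves admissibility, $e$, $E$ and $S$.

\subsection{Structural assumptions}\label{s.ass}
The integrand $F\in C^{2}(\RNn)$ satisfies
\begin{equation}\label{assF}
\begin{cases}
\ \Lambda^{-1}|z|^{p}\le F(z)\le\Lambda(|z|^{p}+|z|^{q}),\\[2pt]
\ |\partial^{2}F(z)|\le\Lambda(|z|^{p-2}+|z|^{q-2}),\\[2pt]
\ |\partial^{2}F(y)-\partial^{2}F(z)|\le\mu\Big(\dfrac{|y-z|}{|y|+|z|}\Big)\Big[(|y|^{2}+|z|^{2})^{\frac{p-2}{2}}+(|y|^{2}+|z|^{2})^{\frac{q-2}{2}}\Big],
\end{cases}
\end{equation}
where $\Lambda\ge1$, $\mu$ is a modulus of continuity (nondecreasing, with $\mu(0+)=0$), and
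\begin{equation}\label{asspq}
2\le p\le q<\min\Big\{\frac{np}{n-1},\,p+1\Big\}.
\end{equation}
This includes the range $2\le p\le q<p+1/n$ of \cite{df}. For some $\lambda>0$, all $z\in\RNn$ and all $\psi\in C^{\infty}_{c}(B)$ we require
\begin{equation}\label{assqc}
\int_{B}[F(z+D\psi)-F(z)]\dx\ge\lambda\int_{B}(|z|^{2}+|D\psi|^{2})^{\frac{p-2}{2}}|D\psi|^{2}\dx;
\end{equation}
by scaling, the choice of the ball $B$ is irrelevant. There is a function $\omega\colon(0,\infty)\to(0,\infty)$ such that
\begin{equation}\label{ass0}
|z|\le\omega(s)\quad\Longrightarrow\quad|\partial F(z)-\partial F(0)-A(z)|\le s|z|^{p-1}.
\end{equation}
Finally,
\begin{equation}\label{assf}
f\in L^{m}(\Omega,\R^{N}),\qquad 2n/(n+2)<m<2,
\end{equation}
so that $W^{1,2}$ embeds into $L^{m'}$.

Let $F_{z}(\xi):=F(z+\xi)-F(z)-\langle\partial F(z),\xi\rangle$. If $|z|^{q-p}\le L$, integration of $\eqref{assF}_{2}$ gives, with $c\equiv c(\data,L)$,
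\begin{equation}\label{growth}
|\partial F_{z}(\xi)|\le c\big(g_{z}(|\xi|)+|\xi|^{q-1}\big),\qquad|F_{z}(\xi)|\le c\big(W_{z}(|\xi|)+|\xi|^{q}\big).
\end{equation}
By density, \eqref{assqc} yields
\begin{equation}\label{qc}
\int_{B}W_{z}(|D\psi|)\dx\le\frac{2}{\lambda}\int_{B}F_{z}(D\psi)\dx\qquad\text{for all }\psi\in W^{1,q}_{0}(B).
\end{equation}
It also implies the Legendre--Hadamard condition \cite[Chapter 5]{gi}
\begin{equation}\label{LH}
\partial^{2}F(z)\langle a\otimes b,a\otimes b\rangle\ge2\lambda|z|^{p-2}|a|^{2}|b|^{2}\qquad(a\in\R^{N},\ b\in\R^{n}).
\end{equation}
From now on \eqref{assF}--\eqref{assf} are in force and $u$ is a local minimizer of \eqref{relax}.

\subsection{The relaxed functional}
Relaxation enters the proof only through the following lemma.

\begin{lemma}\label{l.approx}
If $B$ is admissible, there are $u_{j}\in W^{1,q}(B)$ such that $u_{j}\rightharpoonup u$ in $W^{1,p}(B)$ and
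\begin{equation}\label{almost}
\mathcal{F}(u_{j};B)\le\mathcal{F}(u_{j}+\psi;B)+3/j\qquad\text{for all }\psi\in W^{1,q}_{0}(B).
\end{equation}
\end{lemma}

\begin{proof}
Let $u$ be minimal in $U\Supset B$ and fix $j$. Take $w_{i}\rightharpoonup u$ as in \eqref{relax} with $\int_{U}F(Dw_{i})\dx\le\bar{\mathcal{F}}_{0}(u;U)+1/j$ for all $i$. For $\psi\in W^{1,q}_{0}(B)$ put $J_{i}(\psi):=\mathcal{F}(w_{i}+\psi;B)-\mathcal{F}(w_{i};B)$. By $\eqref{assF}_{1}$ and \eqref{assf}, $J_{i}(\psi)\ge C^{-1}\|D\psi\|_{L^{p}}^{p}-C$. Choose $\psi_{i}$ with $J_{i}(\psi_{i})\le\min\{0,\inf J_{i}+1/j\}$. These maps are bounded in $W^{1,p}_{0}(B)$, so $\psi_{i}\rightharpoonup\psi$ along a subsequence. Extend them by zero. Then $w_{i}+\psi_{i}$ competes in the definition of $\bar{\mathcal{F}}_{0}(u+\psi;U)$, whence
\[
\liminf_{i\to\infty}J_{i}(\psi_{i})\ge\bar{\mathcal{F}}(u+\psi;U)-\bar{\mathcal{F}}(u;U)-1/j\ge-1/j.
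\]
For some large $i$ we thus have $\inf J_{i}\ge-3/j$ and $\|w_{i}-u\|_{L^{p}(B)}\le1/j$. Set $u_{j}:=w_{i}$. By $\eqref{assF}_{1}$ the gradients $Du_{j}$ are bounded in $L^{p}(B)$, so $u_{j}\rightharpoonup u$.
\end{proof}

\subsection{Tools for the excess}
The function $W_{z}$ is convex and vanishes at $0$, so it is superadditive. Clearly
\begin{equation}\label{hom}
K g_{z}(t)\le g_{z}(K t)\le K^{p-1}g_{z}(t)\qquad\text{for }K\ge1.
\end{equation}
Since $g_{z}(t)\approx(|z|+t)^{p-2}t$ and $|A(y)-A(z)|\approx(|y|+|z|)^{p-2}|y-z|$, we also have
\begin{equation}\label{shift}
|A(y)-A(z)|\approx g_{z}(|y-z|),\qquad\quad g_{y}(t)\approx g_{z}(t)\quad\text{if }|y-z|\le Kt,
\end{equation}
with constants depending on $p$ and on $(p,K)$ respectively.

\begin{lemma}\label{l.excess}
Let $B'\subset B$ be balls and $y,z\in\RNn$. For any map $u\in W^{1,p}(B)$ we have, with $c\equiv c(p)$,
\begin{gather}
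|(Du)_{B}-z|\le\Big(\fint_{B}|Du-z|^{2}\dx\Big)^{1/2}\le e(z,B)\le E(z,B)^{\frac{1}{p-1}},\label{ex1}\\
e(z,B')\le\frac{|B|}{|B'|}\,e(z,B),\qquad E(z,B')\le\frac{|B|}{|B'|}\,E(z,B),\label{ex2}\\
e(y,B)\le c\,e(z,B)+c|y-z|,\qquad E(y,B)\le c\,E(z,B)+c|A(y)-A(z)|,\label{ex3}\\
|A(y)-A(z)|\le c\,E(y,B)+c\,E(z,B).\label{ex4}
\end{gather}
\end{lemma}

\begin{proof}
The middle inequality in \eqref{ex1} is Jensen's inequality for $t\mapsto W_{z}(\sqrt{t})$, and the other two are obvious. Write $e=e(z,B)$ and $e'=e(z,B')$. If $e'\le e$, then \eqref{ex2} is trivial. Otherwise it follows from $e'g_{z}(e')\le(|B|/|B'|)\,e\,g_{z}(e)$. For \eqref{ex3}, let $t:=e+|y-z|$ and $s:=\max\{|Du-z|,t\}$. By \eqref{hom} and \eqref{shift},
\[
W_{y}(|Du-y|)\le W_{y}(2s)\le cW_{z}(s)\le cW_{z}(|Du-z|)+cW_{z}(t).
\]
Averaging gives $W_{y}(e(y,B))\le cW_{z}(t)\le cW_{y}(t)$. Hence $e(y,B)\le ct$ and $E(y,B)\le cg_{z}(t)\le cg_{z}(e)+cg_{z}(|y-z|)$, which is \eqref{ex3}. Finally, \eqref{ex1} and \eqref{shift} give $|A((Du)_{B})-A(z)|\le cE(z,B)$, and likewise for $y$. This proves \eqref{ex4}.
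\end{proof}

The next criterion for strong convergence will be used twice.

\begin{lemma}\label{l.conv}
Let $w_{k}\rightharpoonup w$ in $W^{1,2}(B)$ and suppose that
\[
\liminf_{r\to0}\ \limsup_{k\to\infty}\fint_{B_{r}(x)}|Dw_{k}-Dw(x)|\dd y=0\qquad\text{for a.e. }x\in B.
\]
Then $Dw_{k}\to Dw$ in $L^{1}(B)$.
\end{lemma}

\begin{proof}
Let $h\ge0$ be the weak $L^{2}$-limit of a subsequence of $|Dw_{k}-Dw|$. Then
\[
\fint_{B_{r}(x)}h\dd y\le\limsup_{k\to\infty}\fint_{B_{r}(x)}|Dw_{k}-Dw(x)|\dd y+\fint_{B_{r}(x)}|Dw-Dw(x)|\dd y.
\]
By Lebesgue's differentiation theorem, $h=0$ a.e. Therefore $\int_{B}|Dw_{k}-Dw|\dx\to0$.
\end{proof}

\subsection{Extension from a sphere}
Let $\Sp:=\partial B_{1}$, and let $D_{\Sp}$ be the tangential gradient. The following is a variant of the construction of Fonseca \& Mal\'y \cite{fm}.

\begin{lemma}\label{l.ext}
There is a linear operator $T$ such that, whenever $1<s\le t<ns/(n-1)$, it maps $W^{1,s}(\Sp)$ compactly into $W^{1,t}_{0}(B_{2})$, and $Th$ has trace $h$ on $\Sp$. For every $\delta>0$ there is $c_{\delta}\equiv c_{\delta}(n,N,s,t)$ such that
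\begin{equation}\label{ehrling}
\|DTh\|_{L^{t}(B_{2})}\le\delta\|D_{\Sp}h\|_{L^{s}(\Sp)}+c_{\delta}\|h\|_{L^{1}(\Sp)}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\vartheta(x):=\big||x|-1\big|$ and fix $\chi\in C^{\infty}_{c}(\{\vartheta<1/4\})$ with $\chi=1$ on $\Sp$. Extend $h\in C^{1}(\Sp)$ to a $0$-homogeneous map and put
\[
Th(x):=\chi(x)\fint_{B_{1}}h(x+\vartheta(x)y)\dd y.
\]
This map is Lipschitz and equals $h$ on $\Sp$. Differentiating and using polar coordinates, we find for $0<\vartheta(x)<1/4$
\begin{equation}\label{caps}
|DTh(x)|\le c\fint_{\Sp\cap B_{3\vartheta(x)}(x/|x|)}\big(|h|+|D_{\Sp}h|\big)\dd\mathcal{H}^{n-1}.
\end{equation}
Averaging over caps of a fixed radius $3\vartheta$ is a contraction of $L^{s}(\Sp)$, and maps $L^{s}(\Sp)$ to $L^{\infty}(\Sp)$ with norm at most $c\vartheta^{-(n-1)/s}$. Hence
\begin{equation}\label{layers}
\int_{\partial B_{r}}|DTh|^{t}\dd\mathcal{H}^{n-1}\le c\,|r-1|^{-(n-1)(t-s)/s}\,\|h\|_{W^{1,s}(\Sp)}^{t}\qquad(r\ne1).
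\end{equation}
As $(n-1)(t-s)/s<1$, this is integrable over $r\in(0,2)$. So $T$ extends continuously to $W^{1,s}(\Sp)$, and the trace identity, \eqref{caps} and \eqref{layers} persist.

Let $h_{j}\rightharpoonup0$ in $W^{1,s}(\Sp)$. By \eqref{caps}, $h\mapsto DTh(x)$ is a bounded linear map for $x\notin\Sp$, so $DTh_{j}\to0$ pointwise and boundedly on each $\partial B_{r}$, $r\ne1$. By \eqref{layers} and dominated convergence, $DTh_{j}\to0$ in $L^{t}$. Thus $T$ is compact. If \eqref{ehrling} failed, there would be $h_{j}$ with $\|DTh_{j}\|_{L^{t}}=1$, $\|D_{\Sp}h_{j}\|_{L^{s}}\le1/\delta$ and $\|h_{j}\|_{L^{1}}\to0$. By Poincar\'e's inequality $h_{j}\rightharpoonup0$ in $W^{1,s}(\Sp)$, which contradicts compactness.
\end{proof}

\section{The Caccioppoli inequality}

In this section $B_{*}$ is an admissible ball and $u_{j}$ is the sequence given by Lemma \ref{l.approx} on $B_{*}$. The following inequality bounds the excess of the $u_j$ in terms of $u$ alone.

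\begin{lemma}\label{l.cacc}
Let $B=B_{r}(x_{0})\subset B_{*}$, $z\in\RNn$ and $\ell(x):=(u)_{B}+z(x-x_{0})$. If $(|z|+e(z,B))^{q-p}\le L$, then, with $c\equiv c(\data,L)$,
\begin{equation}\label{cacc}
e(z,\tfrac12B)\le\limsup_{j\to\infty}e(u_{j};z,\tfrac12B)\le\frac12\,e(z,B)+c\fint_{B}\frac{|u-\ell|}{r}\dx+c\,g_{z}^{-1}(S(B)).
\end{equation}
\end{lemma}

\begin{proof}
The first inequality is the weak lower semicontinuity of a convex integral. For the second, rescale so that $B=B_{1}$; the error in \eqref{almost} remains $o(1)$. Pass to a subsequence along which the upper limit is a limit, and set
\[
w:=u-\ell,\quad w_{j}:=u_{j}-\ell,\quad e:=e(z,B),\quad b:=\fint_{B}|w|\dx,\quad\nu:=g_{z}^{-1}(S(B)).
\]
By Poincar\'e's inequality and \eqref{ex1}, $b\le ce$.

\emph{Step 1: a good sphere.} Along a subsequence, $w_{j}\to w$ in $L^{p}(\partial B_{\tau})$ for a.e.\ $\tau\in(0,1)$. By Fatou's lemma, $\liminf_{j}\|w_{j}\|_{W^{1,p}(\partial B_{\tau})}<\infty$ for a.e.\ $\tau$. Using also Chebyshev's inequality, we can fix $\tau\in(1/2,1)$ and a further subsequence such that
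\[
w_{j}\rightharpoonup w\ \text{ in }W^{1,p}(\partial B_{\tau}),\qquad\int_{\partial B_{\tau}}W_{z}(|Dw|)\dd\mathcal{H}^{n-1}\le cW_{z}(e),\qquad\int_{\partial B_{\tau}}|w|\dd\mathcal{H}^{n-1}\le cb.
\]
Let $h_{j},h\in W^{1,q}_{0}(B_{2})$ be the extensions of the traces of $w_{j},w$ given by Lemma \ref{l.ext}, rescaled to $\partial B_{\tau}$. Since $q<np/(n-1)$, we have $h_{j}\to h$ \emph{strongly} in $W^{1,q}(B_{2})$. Moreover $\|Dh\|_{L^{q}}\le cW_{z}(e)^{1/p}+cb\le c(|z|+e)$, so $\|Dh\|_{L^{q}}^{q-p}\le cL$. Now \eqref{ehrling} with $(s,t)=(2,2)$ and $(s,t)=(p,q)$ gives, for every $\delta\in(0,1)$,
\begin{equation}\label{H}
\begin{split}
H:=\int_{B_{2}}\big[W_{z}(|Dh|)+|Dh|^{q}\big]\dx&\le|z|^{p-2}\|Dh\|_{L^{2}}^{2}+c\|Dh\|_{L^{q}}^{p}\\
&\le c\delta^{2}W_{z}(e)+c_{\delta}W_{z}(b).
\end{split}
\end{equation}

\emph{Step 2: comparison.} Let $\psi_{j}:=w_{j}$ in $B_{\tau}$ and $\psi_{j}:=h_{j}$ in $B_{2}\setminus B_{\tau}$. Then $\psi_{j}\in W^{1,q}_{0}(B_{2})$ and $h_{j}-\psi_{j}\in W^{1,q}_{0}(B_{\tau})$. We test \eqref{qc} with $\psi_{j}$ and \eqref{almost} with $h_{j}-\psi_{j}$. Since $\int(Dh_{j}-D\psi_{j})\dx=0$, we obtain for $X_{j}:=\int_{B_{2}}W_{z}(|D\psi_{j}|)\dx$
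\[
\frac{\lambda}{2}X_{j}\le\int_{B_{2}}F_{z}(D\psi_{j})\dx\le\int_{B_{2}}F_{z}(Dh_{j})\dx+\int_{B_{\tau}}f\cdot(\psi_{j}-h_{j})\dx+o(1).
\]
Put $t_{j}:=(\fint_{B_{2}}|D\psi_{j}-Dh_{j}|^{2}\dx)^{1/2}$. From \eqref{growth} and the inequalities of Sobolev and Jensen,
\[
X_{j}\le cH+c\,g_{z}(\nu)t_{j}+o(1),\qquad W_{z}(t_{j})\le cX_{j}+cH+o(1).
\]
For $\eta\in(0,1)$ we have $g_{z}(\nu)t\le\eta W_{z}(t)+\eta^{-1}W_{z}(\nu)$: this is clear if $\eta t\le\nu$, and otherwise $g_{z}(\nu)\le g_{z}(\eta t)\le\eta g_{z}(t)$. Taking $\eta$ small, we absorb $X_{j}$ and get
\[
W_{z}\big(e(u_{j};z,B_{1/2})\big)\le cX_{j}\le cH+cW_{z}(\nu)+o(1).
\]
Insert \eqref{H} and fix $\delta$ so that the coefficient of $W_{z}(e)$ is at most $2^{-p}$. By \eqref{hom} and superadditivity, the right-hand side is then at most $W_{z}(e/2+cb+c\nu)+o(1)$. This proves \eqref{cacc}.
\end{proof}

As a first application we recover the Euler--Lagrange system, cf.\ \cite{sch}.

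\begin{lemma}\label{l.EL}
For all $\psi\in C^{\infty}_{c}(B_{*})$ we have $\int_{B_{*}}[\langle\partial F(Du),D\psi\rangle-f\cdot\psi]\dx=0$.
\end{lemma}

\begin{proof}
For a.e.\ $x\in B_{*}$, both $e(Du(x),B_{r}(x))$ and $S(B_{r}(x))$ tend to zero with $r$. By Poincar\'e's inequality, so does the right-hand side of \eqref{cacc} with $z=Du(x)$ and $B=B_r(x)$. Hence $Du_{j}\to Du$ in $L^{1}(B_{*})$, by \eqref{ex1} and Lemma \ref{l.conv}. The functions $F(Du_{j}+D\psi)-F(Du_{j})$ therefore converge in measure. By \eqref{growth} they are bounded in $L^{p/(q-1)}$, and $p/(q-1)>1$. So Vitali's theorem and \eqref{almost} give
\[
\int_{B_{*}}[F(Du+D\psi)-F(Du)-f\cdot\psi]\dx\ge0.
\]
Replace $\psi$ by $\pm t\psi$, divide by $t>0$ and let $t\to0$, with the majorant $C(1+|Du|^{q-1}+|f|)$.
\end{proof}

\section{Excess decay}\label{s.decay}

We use two classical facts, in qualitative form only.
\begin{itemize}
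\item[(R1)] If $\mathcal{A}$ is a constant tensor satisfying the strict Legendre--Hadamard condition, every weak solution $v\in W^{1,2}(B_{1})$ of $\operatorname{div}(\mathcal{A}Dv)=0$ is smooth in $B_{1}$ \cite[Chapter 10]{gi}.
\item[(R2)] For $p\ge2$ there is $\alpha\equiv\alpha(n,N,p)\in(0,1)$ such that every weak solution $v\in W^{1,p}(B_{1})$ of $\operatorname{div}A(Dv)=0$ belongs to $C^{1,\alpha}_{\rm loc}(B_{1})$ (Uhlenbeck \cite{uh}).
\end{itemize}
We set $\gamma:=\alpha/2$.

\begin{proposition}\label{p.decay}
For every $L\ge1$ there is $\eps\equiv\eps(\datac,L)\in(0,1/2)$ with the following property. If $B$ is admissible and
\begin{equation}\label{hyp}
(1+|z|)^{q-p}\le L,\qquad E(z,B)\le\eps(1+|z|^{p-1}),
\end{equation}
then there are $\theta\in[\eps,1/2]$ and $y\in\RNn$ such that
\begin{equation}\label{decay}
E(y,\theta B)\le\tfrac12\theta^{\gamma}E(z,B)+2^{n}\eps^{-1}S(B).
\end{equation}
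\end{proposition}

\begin{proof}
If $S(B)\ge\eps E(z,B)$, then \eqref{decay} holds with $\theta=1/2$ and $y=z$, by \eqref{ex2}. Suppose that the statement fails for each $\eps=1/k$, $k\ge3$. After rescaling, we find integrands $F_{k}$ with the same $\datac$, forcing terms $f_{k}$, local minimizers $u_{k}$ for which $B_{1}$ is admissible, and matrices $z_{k}$ with $(1+|z_{k}|)^{q-p}\le L$, such that the numbers $e_{k}:=e(u_{k};z_{k},B_{1})$ and $E_{k}:=g_{z_{k}}(e_{k})$ satisfy
\begin{gather}
\Big(\fint_{B_{1}}|f_{k}|^{m}\dx\Big)^{1/m}<\frac{E_{k}}{k},\qquad e_{k}^{p-1}\le E_{k}\le\frac{(1+|z_{k}|)^{p-1}}{k},\label{c1}\\
E(u_{k};y,B_{\theta})>\tfrac12\theta^{\gamma}E_{k}\qquad\text{for all }y\in\RNn,\ \theta\in[1/k,1/2].\label{c2}
\end{gather}
In particular $0<e_{k}\le1+|z_k|$ and $e_{k}/(1+|z_{k}|)\to0$. Define
\[
v_{k}(x):=\frac{u_{k}(x)-(u_{k})_{B_{1}}-z_{k}x}{e_{k}},\qquad\beta_{k}:=\frac{e_{k}^{p-1}}{E_{k}}=\frac{1}{1+|z_{k}/e_{k}|^{p-2}}\in(0,1].
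\]
By \eqref{ex1} and \eqref{excess},
\begin{equation}\label{bounds}
\fint_{B_{1}}|Dv_{k}|^{2}\dx\le1,\qquad\beta_{k}\fint_{B_{1}}|Dv_{k}|^{p}\dx\le1.
\end{equation}
Along a subsequence, $v_{k}\to v$ weakly in $W^{1,2}(B_{1})$ and strongly in $L^{2}(B_{1})$.

\emph{Step 1: the Caccioppoli inequality in the limit.} Fix $x\in B_{1}$ and $\xi\in\RNn$. Let $y_{k}:=z_{k}+e_{k}\xi$ and
\[
\Phi(r):=\limsup_{k\to\infty}\frac{e(u_{k};y_{k},B_{r}(x))}{e_{k}},\qquad0<r\le1-|x|.
\]
By \eqref{ex2} and \eqref{ex3}, $e(u_{k};y_{k},B_{r}(x))\le cr^{-n}(1+|\xi|)e_{k}$. Thus $\Phi(r)$ is finite. Also, for large $k$, $|y_{k}|+e(u_{k};y_{k},B_{r}(x))\le2(1+|z_{k}|)$, so Lemma \ref{l.cacc} applies to $u_{k}$, $y_{k}$ and $B_{r}(x)$, with $2L$ in place of $L$. By \eqref{shift},
\begin{equation}\label{comparable}
g_{y_{k}}(e_{k})\approx E_{k},\qquad\text{with constants depending on }p\text{ and }|\xi|.
\end{equation}
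By \eqref{c1}, the quantity $S(B_r(x))$ formed with $f_k$ is therefore $o(g_{y_{k}}(e_{k}))$, and by \eqref{hom} the last term in \eqref{cacc} is $o(e_{k})$. We divide \eqref{cacc} by $e_{k}$, use $v_{k}\to v$ in $L^{2}$, and then apply Poincar\'e's inequality to the limit. The result is
\begin{equation}\label{limcacc}
\Phi(r/2)\le\frac12\Phi(r)+c\fint_{B_{r}(x)}|Dv-\xi|\dd y.
\end{equation}
If $x$ is a Lebesgue point of $Dv$ and $\xi=Dv(x)$, the last term tends to zero with $r$, so $\Phi(2^{-i}r)\to0$ as $i\to\infty$. By \eqref{ex1}, $\limsup_{k}\fint_{B_{r}(x)}|Dv_{k}-\xi|\dd y\le\Phi(r)$. Lemma \ref{l.conv} now shows that
\begin{equation}\label{strong}
Dv_{k}\to Dv\quad\text{in }L^{1}(B_{1}).
\end{equation}

\emph{Step 2: the limit system.} Let $a_{k}(\xi):=E_{k}^{-1}[\partial F_{k}(z_{k}+e_{k}\xi)-\partial F_{k}(z_{k})]$. By Lemma \ref{l.EL} and \eqref{c1},
\[
-\operatorname{div}a_{k}(Dv_{k})=f_{k}/E_{k}\to0\quad\text{in }L^{m}(B_{1}).
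\]
From \eqref{growth}, $e_{k}^{q-p}\le L$ and $|\xi|^{p-1}\le|\xi|+|\xi|^{q-1}$ we get $|a_{k}(\xi)|\le c(|\xi|+\beta_{k}|\xi|^{q-1})$. Since $1<p/(q-1)\le2$, the bounds \eqref{bounds} show that $a_{k}(Dv_{k})$ is bounded in $L^{p/(q-1)}(B_{1})$. Hence, if $a_{k}\to a$ locally uniformly, \eqref{strong} and Vitali's theorem give $\operatorname{div}a(Dv)=0$. Along a further subsequence, one of the following cases occurs.

(i) $|z_{k}|/e_{k}\to\infty$. The tensors $\mathcal{A}_{k}:=(e_{k}/E_{k})\,\partial^{2}F_{k}(z_{k})=\partial^{2}F_{k}(z_{k})/(|z_{k}|^{p-2}+e_{k}^{p-2})$ are bounded by $\Lambda(1+L)$, so we may assume $\mathcal{A}_{k}\to\mathcal{A}$. By \eqref{LH}, $\mathcal{A}$ satisfies the Legendre--Hadamard condition with constant $\lambda$. By $\eqref{assF}_{3}$,
\[
|a_{k}(\xi)-\mathcal{A}_{k}\xi|\le c\,\mu\big(e_{k}|\xi|/|z_{k}|\big)|\xi|\qquad\text{if }e_{k}|\xi|\le|z_{k}|.
\]
So $a(\xi)=\mathcal{A}\xi$, and (R1) applies to $v$.

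(ii) $z_{k}/e_{k}\to\zeta\in\RNn$. Then $\beta_{k}\to\beta>0$, so $v\in W^{1,p}(B_{1})$ by \eqref{bounds}. As $|z_{k}|\le Ce_{k}$ and $e_{k}/(1+|z_{k}|)\to0$, we have $e_{k}\to0$. By \eqref{ass0}, $e_{k}^{1-p}[\partial F_{k}(e_{k}\,\cdot)-\partial F_{k}(0)]\to A$ locally uniformly. So $a(\xi)=\beta[A(\zeta+\xi)-A(\zeta)]$, and (R2) applies to $x\mapsto\zeta x+v(x)$.

In both cases $v\in C^{1,\alpha}_{\rm loc}(B_{1})$.

\emph{Step 3: conclusion.} Take $x=0$ and $\xi=Dv(0)$ in Step 1. Then \eqref{limcacc} reads $\Phi(r/2)\le\frac12\Phi(r)+Cr^{\alpha}$ for $r\le1/2$. Since $\alpha<1$, iteration gives $\Phi(\theta)\le C\theta^{\alpha}$ for all $\theta=2^{-i}$, $i\ge1$. If $\theta$ is so small that $\Phi(\theta)<1$, then \eqref{hom} and \eqref{comparable} yield
\[
\limsup_{k\to\infty}\frac{E(u_{k};y_{k},B_{\theta})}{E_{k}}\le\Phi(\theta)\limsup_{k\to\infty}\frac{g_{y_{k}}(e_{k})}{E_{k}}\le C\theta^{2\gamma},
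\]
with $C$ independent of $\theta$. For small $\theta$ this contradicts \eqref{c2}.
\end{proof}

\section{Partial gradient continuity}

\subsection{Proof of Theorem \ref{t.point}}
All balls are centered at $x$. Let $\eps$ be given by Proposition \ref{p.decay} with $3L$ in place of $L$. Start from $r_{0}:=\rr/2$ and $z_{0}:=z$, and write $E_{k}:=E(z_{k},B_{r_{k}})$, $S_{k}:=S(B_{r_{k}})$. Whenever $(z_{k},B_{r_{k}})$ satisfies \eqref{hyp} with $3L$, the proposition provides $z_{k+1}$ and $r_{k+1}\in[\eps r_{k},r_{k}/2]$ such that
\begin{equation}\label{rec}
E_{k+1}\le\frac12\Big(\frac{r_{k+1}}{r_{k}}\Big)^{\gamma}E_{k}+cS_{k},\qquad|A(z_{k+1})-A(z_{k})|\le c(E_{k}+E_{k+1}).
\end{equation}
The second inequality comes from \eqref{ex4} on $B_{r_{k+1}}$ and \eqref{ex2}. Moreover,
\begin{equation}\label{Sk}
E_{0}\le2^{n}E(z,B_{\rr}),\qquad S_{k}\le c\int_{r_{k}}^{2r_{k}}S(B_{s})\,\frac{\mathrm{d}s}{s},
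\end{equation}
and the intervals $(r_{k},2r_{k})\subset(0,\rr)$ are disjoint. Suppose that $z_{0},\dots,z_{k}$ have been constructed. Summing \eqref{rec}, we get
\begin{equation}\label{sum}
\sum_{i=0}^{k}E_{i}+|A(z_{k})-A(z)|\le c_{*}\mathfrak{N},
\end{equation}
with $c_{*}\equiv c_{*}(\datac,L)\ge1$ independent of $k$. Choose $\eps_{*}:=\eps/(2c_{*})$. By \eqref{small}, the right-hand side of \eqref{sum} is at most $\frac{\eps}{2}(1+|z|^{p-1})$. As $|A(z)|=|z|^{p-1}$, it follows that
\[
\frac12\le\frac{1+|z_{k}|^{p-1}}{1+|z|^{p-1}}\le\frac32,\qquad\text{so}\qquad1+|z_{k}|\le3(1+|z|),\qquad E_{k}\le\eps(1+|z_{k}|^{p-1}).
\]
Since $q-p<1$, the pair $(z_{k},B_{r_{k}})$ again satisfies \eqref{hyp} with $3L$. Hence the construction never stops.

By \eqref{rec} and \eqref{sum}, $A(z_{k})$ is a Cauchy sequence. So $z_{k}\to z_{\infty}$, and $|A(z_{\infty})-A(z)|\le c_{*}\mathfrak{N}$. For $r_{k+1}<\sigma\le r_{k}$, we use \eqref{ex2}, \eqref{ex3} and then \eqref{rec} repeatedly:
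\begin{align*}
E(z_{\infty},B_{\sigma})&\le cE_{k}+c|A(z_{\infty})-A(z_{k})|\le c\sum_{i\ge k}E_{i}\le cE_{k}+c\sum_{i\ge k}S_{i}\\
&\le c\Big(\frac{r_{k}}{r_{0}}\Big)^{\gamma}E_{0}+c\sum_{i<k}\Big(\frac{r_{k}}{r_{i}}\Big)^{\gamma}S_{i}+c\sum_{i\ge k}S_{i}.
\end{align*}
By \eqref{Sk} and $r_{k}\le\sigma/\eps$, this is \eqref{point2} with $z_{\infty}$ in place of $Du(x)$. For $\rr/2<\sigma\le\rr$ the same bound holds, because $E(z_{\infty},B_{\sigma})\le c\mathfrak{N}$ by \eqref{ex2} and \eqref{ex3}. The right-hand side of \eqref{point2} tends to zero with $\sigma$, by dominated convergence. Therefore $\fint_{B_{\sigma}}|Du-z_{\infty}|^{p}\dd y\le W_{z_{\infty}}(e(z_{\infty},B_{\sigma}))\to0$. Thus $x$ is an $L^{p}$-Lebesgue point and $Du(x)=z_{\infty}$. \qed

\subsection{Proof of Theorem \ref{t.main}}
Given $M>0$, let $\eps_{*}$ correspond to $L:=1+M^{q-p}\ge(1+M)^{q-p}$ in Theorem \ref{t.point}, and set $\tilde\eps:=2^{-n-2}\eps_{*}$. Radii $\tilde\rr$ as in the statement exist by \eqref{pot0}. Let $\mathcal{R}$ be the set on the right-hand side of \eqref{regset}. It contains every $L^{p}$-Lebesgue point $x_{0}$ of $Du$: take $M=|Du(x_{0})|+1$ and $\rr$ small. Hence $\Omega_{u}\subset\mathcal{R}$ and $|\Omega\setminus\mathcal{R}|=0$, and it remains to prove $\mathcal{R}\subset\Omega_{u}$.

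Let $x_{0}\in\mathcal{R}$, with $M$ and $\rr$ as in \eqref{regset}, and put $z:=(Du)_{B_{\rr}(x_{0})}$. Since $t^{p}\le W_{z}(t)$, we have $e(z,B_{\rr}(x_{0}))\le\mathfrak{F}(u;B_{\rr}(x_{0}))<\tilde\eps$. So $E(z,B_{\rr}(x_{0}))\le g_{z}(\tilde\eps)\le2\tilde\eps(1+|z|^{p-1})$. By \eqref{ex2}, every $x\in B_{\rr/2}(x_{0})$ satisfies
\[
E(z,B_{\rr/2}(x))+\Pot(x,\rr/2)\le2^{n+1}\tilde\eps(1+|z|^{p-1})+\tilde\eps\le\eps_{*}(1+|z|^{p-1}).
\]
Thus Theorem \ref{t.point} applies on $B_{\rr/2}(x)$. Splitting the integral in \eqref{point2} at $s=\sqrt{\sigma\rr}$ and using \eqref{ex1}, we obtain for $\sigma\le\rr/4$
\[
|(Du)_{B_{\sigma}(x)}-Du(x)|^{p-1}\le E(Du(x),B_{\sigma}(x))\le c\Big(\frac{\sigma}{\rr}\Big)^{\gamma/2}(1+|z|^{p-1})+c\,\Pot(x,\sqrt{\sigma\rr}).
\]
By \eqref{pot0}, the continuous maps $x\mapsto(Du)_{B_{\sigma}(x)}$ converge uniformly to $Du$ on $B_{\rr/2}(x_{0})$. Hence $x_{0}\in\Omega_{u}$. \qed

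\subsection{Proof of Theorem \ref{t.spaces}}
Let $h^{**}(t)$ denote the mean over $(0,t)$ of the decreasing rearrangement of $h$. For every $x$,
\[
\Pot(x,\sigma)\le c\int_{0}^{|B_{\sigma}|}t^{1/n}\big[(|f|^{m})^{**}(t)\big]^{1/m}\,\frac{\mathrm{d}t}{t}.
\]
If $f\in L(n,1)$, then $|f|^{m}\in L(n/m,1/m)$ with $n/m>1$, so the integral converges and \eqref{pot0} holds; cf.\ \cite[Section 2.3]{km1}. If $f\in L^{d}$ with $d>n$, then $S(B_{s}(x))\le Cs^{\kappa}$ for $s\le1$, where $\kappa:=\min\{\gamma/2,1-n/d\}$. With $x_{0}$ and $\rr$ as in the previous proof, \eqref{point2} and \eqref{ex1} give
\[
\Big(\fint_{B_{\sigma}(x)}|Du-Du(x)|^{2}\dd y\Big)^{1/2}\le C\sigma^{\kappa/(p-1)}\qquad\text{for }x\in B_{\rr/2}(x_{0}),\ \sigma\le\rr/2.
\]
Campanato's criterion yields the claim with $\tilde\alpha=\kappa/(p-1)$. \qed

\begin{remark}
Theorem \ref{t.point} also gives the pointwise bounds of \cite[Theorems 3 and 4]{df} at all smaller scales. Assume \eqref{small} and let $y:=(Du)_{B_{\sigma}(x)}$, $\sigma\le\rr$. By \eqref{point1}, \eqref{point2}, \eqref{shift} and Lemma \ref{l.excess}, $|A(y)-A(z)|+E(y,B_{\sigma}(x))\le c\mathfrak{N}$. After a reduction of the initial threshold, Theorem \ref{t.point} therefore applies to $(y,B_{\sigma}(x))$ with $3L$ in place of $L$. It gives $g_{y}(|Du(x)-y|)\le cE(y,B_{\sigma}(x))+c\,\Pot(x,\sigma)$. Since $W_{y}(g_{y}^{-1}(t))\le t^{p/(p-1)}$, we conclude that
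\[
W_{y}(|Du(x)-y|)\le c\,\mathfrak{F}(u;B_{\sigma}(x))^{p}+c\,\Pot(x,\sigma)^{\frac{p}{p-1}}.
\]
The left-hand side dominates $|Du(x)-y|^{p}$, and is comparable to $|V_{p}(Du(x))-V_{p}(y)|^{2}$, where $V_{p}(z)=|z|^{(p-2)/2}z$.
\end{remark}

\end{document}
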